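# Euler characteristic and signature near an arbitrary tropical limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brugallé proved that a real algebraic variety close to a non-singular tropical limit satisfies $\chi(\mathbb RX)=\sigma(\mathbb CX)$. We remove the hypothesis on the tropical limit. For every real meromorphic family of smooth projective varieties, $|\chi-\sigma|$ is at most twice an explicit defect, which counts the middle-degree classes missed by the tropical intersection pairing. The bound is sharp in every even dimension, and the defect vanishes in Brugallé's setting. We also obtain one-sided bounds, a degree-by-degree form of $\chi=\sigma$, and a tropical strengthening of the Petrovskii–Oleinik–Kharlamov inequality. For surfaces in toric threefolds we prove a non-asymptotic bound on the failure of Viro's inequality $b_1\le h^{1,1}$.

## 1. Introduction

For a real variety $X$ we write $\mathbb RX$ and $\mathbb CX$ for its real and complex points, and $c$ for complex conjugation. Betti numbers $b_i(\mathbb RX)$ have $\mathbb Z/2$ coefficients.

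### 1.1. Previous results

The identity $\chi(\mathbb RX)=\sigma(\mathbb CX)$ was proved for primitive patchworks by Itenberg [It] (surfaces), Bertrand [Be] (hypersurfaces) and Bertrand–Bihan [BB] (complete intersections). Brugallé [Br] proved it for every real family with a $\mathbb Q$-non-singular tropical limit in a smooth projective toric variety. His theorem also covers intersections with torus-invariant open sets, using the motivic extensions $\chi^c$ and $\sigma$.

It has since been extended in three directions.

* Rau–Renaudineau–Shaw [RRS], following [RS], recover the identity and bound the real Betti numbers, still for non-singular tropical limits.
* Ambrosi–Manzaroli [AM] obtain such bounds for totally real semistable degenerations whose strata behave cohomologically like complements of real hyperplane arrangements.
* Brugallé–López de Medrano–Rau [BLR] treat non-convex unimodular triangulations.

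For singular tropical limits, the results I know concern combinatorial patchworks of hypersurfaces. Itenberg and Bihan computed $\chi-\sigma$ for T-surfaces whose triangulation uses every lattice point, and found $\chi\geq\sigma$ (see [It] and [Re, Proposition 1]). Dentan [Den] has announced Betti bounds for almost primitive patchworks. For a general smooth projective real variety of dimension $2m$ there is the Petrovskii–Oleinik–Kharlamov inequality [Kh, DK]
$$|\chi(\mathbb RX)-1|\le h^{m,m}(\mathbb CX)-1, \tag{1}$$
which takes no account of a degeneration.

### 1.2. The main theorem

Let $K$ be the field of convergent real Laurent series in $t$, and $\overline K$ the field of convergent complex Puiseux series. Let $Y$ be a smooth projective toric variety with its standard real structure. Our only standing hypothesis is:

> $(*)$ $X\subset Y_K$ is a smooth closed subvariety of pure dimension $d$, and each of its components meets the dense torus.

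We write $X_t$ for the fibre over a sufficiently small $t>0$. Negative $t$ is covered by substituting $-t$ for $t$. Let $V$ be the tropicalization of $X$ in the tropical toric variety of $Y$. **Nothing is assumed about $V$.** Its weights and singularities are arbitrary, and the initial degenerations of $X$ may be singular or non-reduced.

Let $H^{p,q}(V)$ be tropical cohomology with real coefficients (§2.1). Let $r^{p,q}$ be the rank of the pairing
$$H^{p,q}(V)\times H^{d-p,d-q}(V)\to\mathbb R,\qquad(\alpha,\beta)\mapsto\deg(\alpha\beta).$$
It depends only on the weighted polyhedral complex $V$. Put
$$\delta^{p,q}=h^{p,q}(\mathbb CX_t)-r^{p,q}.$$

If $d$ is odd, then $\chi(\mathbb RX_t)=\sigma(\mathbb CX_t)=0$. If $d=2m$, put
$$\delta=\sum_{p=0}^m\delta^{p,d-p},\qquad
\delta_{\rm ev}=\sum_{\substack{p\le q,\ p+q\le d\\ p,q\text{ even}}}\delta^{p,q},\qquad
\delta_{\rm odd}=\sum_{\substack{p\le q,\ p+q\le d\\ p,q\text{ odd}}}\delta^{p,q}.$$
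Let $\sigma(V)$ be the signature of the pairing on $H^{m,m}(V)$, with the overall sign normalized so that $\sigma(\mathbb{TP}^d)=1$.

**Theorem A.** *Assume $(*)$.*

1. *All $\delta^{p,q}$ are non-negative. The multiplicity of the eigenvalue $1$ (resp. $-1$) of $c^*$ on $H^k(\mathbb CX_t;\mathbb R)$ is at least the sum of the $r^{p,k-p}$ over even (resp. odd) $p$.*

*If $d=2m$, then moreover:*

2. $|\chi(\mathbb RX_t)-\sigma(\mathbb CX_t)|\le2\delta$.
3. $-2\delta_{\rm odd}\le\sigma(\mathbb CX_t)-\chi(\mathbb RX_t)\le2\delta_{\rm ev}$.
4. $|\chi(\mathbb RX_t)-\sigma(V)|\le\delta^{m,m}$.

These bounds are sharp (§7). For a constant family in general position, $V$ is a multiple of the standard tropical $d$-plane. Then $r^{m,m}=\sigma(V)=1$, and part 4 is exactly (1). At the other extreme, part 2 gives Brugallé's theorem.

### 1.3. Consequences

**Corollary B.** *Assume $(*)$.*

1. *Let $d$ be even. If $\delta=0$, then $\chi(\mathbb RX_t)=\sigma(\mathbb CX_t)$. If $X_t$ is an $M$-variety, then $\delta\le7$ suffices.*
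2. *If all $\delta^{p,q}$ vanish, then for every $k$*
$$\operatorname{tr}\big(c^*\mid H^k(\mathbb CX_t)\big)=\sum_{p+q=k}(-1)^ph^{p,q}(\mathbb CX_t).$$
*This applies to non-singular tropical limits, and to the tropical homology manifolds with wunderschön strata of [AAPS, Theorem 7.1].*
3. *Suppose that each non-empty intersection of $X$ with an orbit closure satisfies $(*)$ in that orbit closure, and has odd dimension or $\delta=0$. Then $X_t\cap Y'$ satisfies $\chi^c=\sigma$ for every union of orbits $Y'$. This contains the main theorem of [Br].*

The identity $\chi=\sigma$ is the alternating sum of the identities in part 2.

For hypersurfaces dual to arbitrary triangulations the bound is combinatorial. Let $\Gamma$ be a lattice triangulation of a polytope $\Delta$. For a face $\Delta'$, let $\operatorname{Vol}(\Delta')$ be its normalized volume and $n(\Delta')$ the number of simplices of $\Gamma$ of dimension $\dim\Delta'$ that it contains. Summing over faces of positive dimension, including $\Delta$, put
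$$\operatorname{exc}(\Gamma)=\sum_{\Delta'}(-1)^{\dim\Delta'-1}\big(\operatorname{Vol}(\Delta')-n(\Delta')\big).$$

**Corollary C.** *Let $d$ be even and $\Delta$ a non-singular lattice polytope of dimension $d+1$. Let $X$ be a smooth hypersurface over $K$ in the toric variety of $\Delta$, with Newton polytope $\Delta$, whose dual subdivision is a triangulation $\Gamma$. Then $\sum_{p,q}\delta^{p,q}=\operatorname{exc}(\Gamma)$, and*
$$|\chi(\mathbb RX_t)-\sigma(\mathbb CX_t)|\le2\operatorname{exc}(\Gamma).$$

For surfaces, the Betti bounds of [It, RS] extend to all tropical limits.

**Corollary D.** *Assume $(*)$ with $d=2$, $\mathbb CX_t$ connected and $H_1(\mathbb CX_t;\mathbb Z/2)=0$. Then*
$$b_0(\mathbb RX_t)\le1+h^{2,0}+\tfrac12\delta^{1,1},\qquad b_1(\mathbb RX_t)\le h^{1,1}+\delta^{0,2}.$$

In toric threefolds the second bound has a version that needs no degeneration. Let $f=\sum_{a\in\Delta\cap\mathbb Z^3}f_ax^a$ have real coefficients. Call $a$ *dominant* if
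$$|f_a|x^a>\sqrt2\sum_{b\ne a}|f_b|x^b\quad\text{for some }x\in\mathbb R_{>0}^3 .$$
This is a quantitative form of Purbhoo's lopsidedness [Pu].

**Theorem E.** *Let $\Delta$ be a non-singular lattice $3$-polytope, and suppose that $f$ defines a smooth surface $S$ in its toric variety. Let $\nu$ be the number of interior lattice points of $\Delta$ that are not dominant. Then*
$$\sigma(\mathbb CS)-\chi(\mathbb RS)\le2\nu,\qquad b_1(\mathbb RS)\le h^{1,1}(\mathbb CS)+\nu .$$

In a family over $K$, every vertex of the dual subdivision is dominant for small $t$. So Viro's inequality $b_1\le h^{1,1}$ holds for every Viro patchwork, combinatorial or not, in which all interior lattice points are vertices.

**Method.** Instead of comparing $\chi$ and $\sigma$ on the strata of a degeneration, we map the cohomology of an arbitrary $V$ into the graded limit mixed Hodge structure, compatibly with conjugation and with the intersection pairing (Proposition 1). The use of Hodge theory to bound the trace of $c^*$ goes back to Comessatti and Kharlamov. The relation between tropical cohomology and the weight filtration comes from [IKMZ]. Tropical forms are realized by logarithmic forms, in other settings, in [GS, Li, Mi1].

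## 2. Preliminaries

### 2.1. Tropical cohomology

The part $V^\circ$ of $V$ in the tropical torus is dense in $V$. It is a finite rational polyhedral complex of pure dimension $d$, with positive weights $\operatorname{wt}(\tau)$ on its $d$-cells [MS]. Let $\Lambda_\tau$ be the lattice of integer vectors parallel to $\tau$.

For $U\subset V$ open, let $M(U)$ be the group of characters that are invertible along every orbit whose tropicalization meets $U$. Let $\mathcal P^p(U)$ be the quotient of $\bigwedge^pM(U)_{\mathbb R}$ by the forms that vanish on every cell of $V^\circ$ meeting $U$. The sheaf associated with the presheaf $\mathcal P^p$ is the sheaf $\mathcal F^p$ of tropical $p$-forms of [IKMZ]. The spaces $H^{p,q}(V)=H^q(V,\mathcal F^p)$ are finite-dimensional. We use two facts.

**(T1)** Since $V$ is compact Hausdorff, $H^{p,q}(V)=\varinjlim_{\mathfrak U}\check H^q(\mathfrak U,\mathcal P^p)$, the limit being over finite open covers. This is compatible with products [Go, II.5.10 and II.6.6].

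**(T2)** The complement of the open $d$-cells $\tau^\circ$ has dimension less than $d$. So $H^{d,d}(V)$ is spanned by the images of the lines $H^d_c(\tau^\circ,\mathcal F^d)$. Orient $\tau$, let $o\in H_c^d(\tau^\circ,\mathbb R)$ have integral $1$, and let $e_1,\dots,e_d$ be an oriented basis of $\Lambda_\tau$. The degree map, which is evaluation on the fundamental class, satisfies
$$\deg(o\otimes\omega)=\operatorname{wt}(\tau)\,\omega(e_1,\dots,e_d).$$

An equivariant closed embedding $Y\subset\mathbb P^n$ changes neither $V$, nor $\mathcal F^p$, nor $\deg$. In §3 we therefore take $Y=\mathbb P^n$. Its homogeneous coordinates are $z_0,\dots,z_n$, and $x_i=z_i/z_0$. Points of $\mathbb{TP}^n$ are tuples $w\in(\mathbb R\cup\{\infty\})^{n+1}$, not all $\infty$, modulo translation by constants. We put
$$\operatorname{Log}(z,t)=\big(\log|z_i|/\log|t|\big)_i\in\mathbb{TP}^n .$$

### 2.2. The limit mixed Hodge structure

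Let $\mathcal X\to D$ be a projective semistable model of $X$ over a small complex disc with coordinate $s$, where $t=s^e$. Let $i:Z\hookrightarrow\mathcal X$ be its special fibre. The model need not be real.

Let $j:X_\infty\to\mathcal X$ be the pull-back of the family to the universal cover of $D^*$, with coordinate $u=\log s$. Put $\psi=i^{-1}Rj_*\mathbb Q$. Using real values of $u$, we identify
$$H^k:=H^k(Z,\psi)=H^k(X_\infty,\mathbb Q)=H^k(\mathbb CX_t,\mathbb Q).$$
Facts (H1) and (H2) are due to Schmid and Steenbrink (see [PS, Chapter 11]). Fact (H3) is Saito's form of Steenbrink's construction [Sa].

**(H1)** $H^k$ carries a mixed Hodge structure $(W,F)$ with $\dim\operatorname{Gr}_F^pH^k=h^{p,k-p}(\mathbb CX_t)$. Cup product is a morphism of mixed Hodge structures, and $H^{2d}$ is pure of weight $2d$. The logarithm $N$ of monodromy has type $(-1,-1)$, and $N^l:\operatorname{Gr}^W_{k+l}H^k\to\operatorname{Gr}^W_{k-l}H^k$ is bijective. Multiplication $L$ by the hyperplane class has type $(1,1)$ and commutes with $N$.

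**(H2)** Write $\Omega^p_{\log}$ for the locally free $\mathcal O_Z$-module $\Omega^p_{\mathcal X/D}(\log Z)|_Z$. There are multiplicative quasi-isomorphisms
$$\psi\otimes\mathbb C\simeq i^{-1}j_*\Omega^\bullet_{X_\infty}\longleftarrow i^{-1}\Omega^\bullet_{\mathcal X}(\log Z)[u]\longrightarrow\Omega^\bullet_{\log}.$$
The last one sends $u$ and $du$ to $0$. The filtration $F$ is induced by the subcomplexes $\Omega_{\log}^{\ge p}$.

**(H3)** The perverse sheaf $\psi[d]$ underlies a mixed Hodge module on $Z$, which induces $W$ on $H^k$. Its graded piece of weight $d+r$ is a direct sum of modules $\mathbb Q_E[d-l](-\frac{r+l}2)$. Here $E$ is an intersection of $l+1$ components of $Z$, with $l\ge|r|$ and $l\equiv r \pmod 2$.

Let $G_k^{a,b}$ be the $(a,b)$-component of $\operatorname{Gr}^W_{a+b}H^k\otimes\mathbb C$. Then
$$h^{a,k-a}(\mathbb CX_t)=\sum_b\dim G_k^{a,b}.\tag{2}$$

Conjugation acts on $X_\infty$, covering $u\mapsto\bar u$. It inverts monodromy, so $c^*$ anticommutes with $N$ and preserves $W$. It also anticommutes with $L$. For real $u$, it sends the Hodge filtration $F_u$ of the fibre to $\overline{F_u}$. Since $F=\lim_{u\to-\infty}\exp(-uN/2\pi i)F_u$, we get $c^*F=\overline F$. Hence
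$$c^*G_k^{a,b}=G_k^{b,a}.\tag{3}$$

## 3. Tropical classes in the limit

**Proposition 1.** *Assume $(*)$. For a suitable semistable model there are $\mathbb R$-linear maps $\varphi:H^{p,q}(V)\to G^{p,p}_{p+q}$ with the following properties.*

*(a) Each $\varphi(\alpha)$ is a real class, and $c^*\varphi(\alpha)=(-1)^p\varphi(\alpha)$.*

*(b) For $\alpha\in H^{p,q}(V)$ and $\beta\in H^{d-p,d-q}(V)$, one has $\int\varphi(\alpha)\varphi(\beta)=\pm\deg(\alpha\beta)$. The sign depends only on $p,q,d$.*

The proof occupies this section.

### Step 1. Cocycles of top degree

Let $\tau$ be a $d$-cell of $V^\circ\subset\mathbb R^n$ and $w\in\tau^\circ$ a rational point. Number the coordinates so that the projection $\pi$ to the first $d$ of them is injective on $\tau$. Choose a small open box $B=B'\times B''\subset\mathbb R^d\times\mathbb R^{n-d}$ around $w$ such that $V\cap\overline B$ lies in $\tau^\circ$ and is the graph of an affine map $\overline{B'}\to B''$. Then
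$$\mathcal N=\mathbb{TP}^n\smallsetminus(\overline{B'}\times\partial B'')$$
is an open neighbourhood of $V$.

Triangulate $\mathbb R^d$ so finely that, for some closed $d$-simplex $\Sigma$, the open stars $A'_1,\dots,A'_{d+1}$ of its vertices lie in $B'$. Put
$$A^\tau_0=\mathcal N\smallsetminus(\Sigma\times B''),\qquad A^\tau_i=A_i'\times B''\quad(1\le i\le d+1).$$
These $d+2$ open sets cover $\mathcal N$ and have empty intersection. So every alternating Čech $d$-cochain on this cover is a cocycle.

Let $\Theta_\tau$ be the alternating cochain equal to $x_1\wedge\dots\wedge x_d$ on $A_1^\tau\cap\dots\cap A_{d+1}^\tau=\operatorname{int}\Sigma\times B''$, and to $0$ on tuples containing the index $0$. Order the vertices of $\Sigma$ so that, on $V$, it represents $o\otimes(x_1\wedge\dots\wedge x_d)$ for the orientation given by $\pi$. By (T2), the classes of the $\Theta_\tau$ span $H^{d,d}(V)$, and
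$$\deg\Theta_\tau=\operatorname{wt}(\tau)\,[\mathbb Z^d:\pi(\Lambda_\tau)].\tag{4}$$

### Step 2. A cover and a model

Fix bases of all the $H^{p,q}(V)$. By (T1) there is a finite open cover $\mathfrak U$ of $V$ with three properties.

* It refines each cover $(A_i^\tau\cap V)_i$, by a fixed refinement map $\iota_\tau$.
* Each basis element is represented by a chosen cocycle in $\check C^q(\mathfrak U,\mathcal P^p)$.
* The product of two chosen cocycles of complementary bidegrees is a linear combination of the $\Theta_\tau$ plus a coboundary.

For $a\in\mathbb Q^{n+1}$ and $0\le j\le n$, define the closed *sector*
$$S(a,j)=\{w\in\mathbb{TP}^n:\ w_j-a_j\le w_i-a_i\text{ for all }i\}.$$
A *block* is a finite intersection of sectors. Every box $\{a_i\le w_i-w_j\le b_i\text{ for }i\ne j\}$, with $a_i\in\mathbb Q$ and $b_i\in\mathbb Q\cup\{\infty\}$, is a block. Indeed, put $a_j=0$, and let $a^{(i)}$ be $a$ with $a_i$ replaced by $b_i$. The box is then $S(a,j)\cap\bigcap_{b_i<\infty}S(a^{(i)},i)$.

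So every point of $\mathbb{TP}^n$ has arbitrarily small block neighbourhoods. By compactness, $V$ is covered by finitely many blocks $P_\lambda$ for which there are members $U_\lambda$ of $\mathfrak U$ with
$$P_\lambda\cap V\subset U_\lambda,\qquad P_\lambda\subset A^\tau_{\iota_\tau(U_\lambda)}\ \text{ for all }\tau.\tag{5}$$
We replace $\mathfrak U$ by its refinement $(U_\lambda)$, allowing repetitions.

Only finitely many vectors $a$ occur in the definitions of the $P_\lambda$. After a base change $t=s^e$, the maps $g_a(z)=(t^{-a_i}z_i)_i$ are all defined. Let $\mathcal X'$ be the closure in $D\times\prod_a\mathbb P^n$ of the image of the family under $(g_a)_a$. It is a projective model on which $c$ acts. By semistable reduction [KKMS], after replacing $e$ by a multiple, there is a projective semistable model $\mathcal X$ with a morphism $g:\mathcal X\to\mathcal X'$ that is an isomorphism over $D^*$.

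To a sector $S(a,j)$ we attach the Zariski open subset of $Z$ on which the $j$-th coordinate of $g_a$ does not vanish. Taking intersections, we attach a Zariski open set $O_\lambda\subset Z$ to each $P_\lambda$. These sets have three properties.

**(M1)** A point $y\in X(\overline K)$ specializes into $O_\lambda$ if and only if $\operatorname{trop}(y)\in P_\lambda$. This is immediate for a sector. Every point of $Z$ is a specialization, so the $O_\lambda$ cover $Z$.

**(M2)** If $A$ is a neighbourhood of $P_\lambda$, then $O_\lambda$ has an open neighbourhood $\widetilde O_\lambda$ in $\mathcal X$ with $\operatorname{Log}(\widetilde O_\lambda\smallsetminus Z)\subset A$. Indeed, near a point of the set attached to $S(a,j)$, the functions $t^{a_j-a_i}z_i/z_j$ are bounded. So along a sequence converging to a point of $O_\lambda$, all limit values of $\operatorname{Log}$ in the compact space $\mathbb{TP}^n$ lie in $P_\lambda$.

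**(M3)** Each $O_\lambda$ is the preimage under $g$ of a $c$-invariant open subset of the special fibre of $\mathcal X'$.

For a tuple $I$ of indices, we write $U_I$, $P_I$, $O_I$ for the corresponding intersections.

### Step 3. Logarithmic forms

For a wedge product $\omega=x^{\mu_1}\wedge\dots\wedge x^{\mu_p}$ of characters, put $d\log\omega=d\log x^{\mu_1}\wedge\dots\wedge d\log x^{\mu_p}$. Extend this $\mathbb R$-linearly.

**Lemma 2.** *Let $\omega\in\bigwedge^pM(U_I)_{\mathbb R}$. Then $d\log\omega$ is a section of $\Omega^p_{\mathcal X}(\log Z)$ near $O_I$. If $\omega$ is zero in $\mathcal P^p(U_I)$, then the image of $d\log\omega$ in $\Omega^p_{\log}(O_I)$ is zero.*

*Proof.* Suppose that $z_i$ occurs in a character belonging to $M(U_I)$. Then $w_i\neq\infty$ on $U_I$. If the closure in $\mathcal X$ of $\{z_i=0,\ s\neq0\}$ met $O_I$, curve selection would give $y\in X(\overline K)$ with $z_i(y)=0$ specializing into $O_I$. By (M1) and (5), $\operatorname{trop}(y)$ would lie in $U_I$, a contradiction. So near $O_I$ the divisor of the character is supported on $Z$. This proves the first claim.

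For the second claim we may assume $p\geq1$. Since $Z$ is reduced and $\Omega^p_{\log}$ is locally free, it suffices to prove the vanishing on a dense open subset of each component $E$ of $Z$ that meets $O_I$. Obtain $E^\circ$ from $E\cap O_I$ by removing the other components and the closures of all the divisors $\{z_i=0,\ s\ne0\}$. Put $w_i=\operatorname{ord}_E(x_i)/e$ and
$$\gamma=(t^{-w_i}x_i)_i\big|_{E^\circ}:E^\circ\to(\mathbb C^*)^n.$$
On $E^\circ$ we have $\Omega^p_{\log}=\Omega^p_{E^\circ}$, and our section is $\eta=\gamma^*d\log\omega$.

Through each point of $E^\circ$ passes a section of $\mathcal X\to D$. Its tropicalization is $w$, and its vector of leading coefficients is the value of $\gamma$ at that point. Hence $w\in U_I$ by (M1), and $\gamma(E^\circ)$ lies in the initial degeneration $\operatorname{in}_wX$. The tropicalization of $\operatorname{in}_wX$ is the star of $V^\circ$ at $w$ [MS, Lemma 3.3.6]. By hypothesis, $\omega$ vanishes on each cone of this star.

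Choose a smooth projective compactification of $E^\circ$ with simple normal crossing boundary $\bigcup D_l$. Let $v_l\in\mathbb Z^n$ be the vector of orders of $\gamma$ along $D_l$. The iterated residue of $\eta$ along a non-empty intersection $D_{l_1}\cap\dots\cap D_{l_p}$ is the constant $\pm\omega(v_{l_1},\dots,v_{l_p})$. We claim that it is zero.

We may assume that these vectors are independent. Arcs through a general point of the intersection, with prescribed orders of contact, show that the cone they generate lies in the star. Some cone of the star therefore contains a relatively open part of it. The span of that cone contains all the $v_{l_i}$, which proves the claim.

All $p$-fold residues of $\eta$ thus vanish, so $[\eta]\in W_{2p-1}H^p(E^\circ)$. Also $[\eta]\in F^p$, and $(2\pi i)^{-p}[\eta]$ is real because $\omega$ is. Hence
$$[\eta]\in F^p\cap\overline{F^p}\cap W_{2p-1}=0 .$$
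Global logarithmic forms inject into cohomology [Del, 3.2.13–14], so $\eta=0$. ∎

By Lemma 2, $d\log$ maps $\check C^q(\mathfrak U,\mathcal P^p)$ to Čech cochains of closed sections of $\Omega^p_{\log}$ on the cover $(O_\lambda)$. It commutes with coboundaries and products. So a cocycle $\zeta$ gives a cocycle of the Čech–de Rham complex and, by (H2), a class
$$\Phi(\zeta)=(2\pi i)^{-p}[d\log\zeta]\in F^pH^{p+q}_{\mathbb C}.$$
The map $\Phi$ kills coboundaries. It satisfies $\Phi(\zeta\zeta')=\pm\Phi(\zeta)\Phi(\zeta')$, with a sign depending only on the bidegrees.

### Step 4. Weights

Consider the Čech spectral sequence
$$E_1^{q,p}=\bigoplus_{|I|=q+1}H^p(O_I,\psi)\ \Longrightarrow\ H^{p+q}.\tag{6}$$
Let $C^\bullet$ be the resulting decreasing filtration, so that $\operatorname{Gr}_C^qH^{p+q}=E_\infty^{q,p}$.

**Lemma 3.** $C^qH^k\subset W_{2(k-q)}H^k$.

*Proof.* Refining the cover can only enlarge $C^q$, so we may assume that the $O_\lambda$ are affine. Direct image under an affine open immersion is exact on perverse sheaves. Hence the Čech resolution of $\psi[d]$ is a complex of mixed Hodge modules, and (6) is a spectral sequence of mixed Hodge structures. It suffices to show that $H^p(O,\psi)$ has weights at most $2p$ for every Zariski open $O\subset Z$.

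By (H3), $H^p(O,\psi)$ is an iterated extension of subquotients of sums of groups
$$H^{p-l}(O\cap E,\mathbb Q)\big(-\tfrac{r+l}2\big),\qquad r\le l .$$
The variety $O\cap E$ is smooth, so such a group has weights at most $2(p-l)+r+l\le2p$. ∎

### Step 5. Proof of (a)

By proper base change, $Rg_*\psi$ is the nearby cycle complex of $\mathcal X'$. By (M3), the spectral sequence (6) can therefore be computed on $\mathcal X'$, and $c$ acts on it.

Let $\zeta\in\check C^q(\mathfrak U,\mathcal P^p)$ be a cocycle. By construction $\Phi(\zeta)\in C^q$. Its image in $E^{q,p}_\infty\otimes\mathbb C$ is represented by the classes $(2\pi i)^{-p}[d\log\zeta_I]\in H^p(O_I,\psi\otimes\mathbb C)$.

Each of these is a real linear combination of products of $p$ classes $(2\pi i)^{-1}[d\log x^\mu]$. Such a factor is the pull-back, by the real map $x^\mu$, of the generator of $H^1(\mathbb C^*,\mathbb Z)$. So it is rational, and $c^*$ changes its sign. By Lemma 3,
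$$\Phi(\zeta)\in F^p\cap W_{2p},$$
while both $\overline{\Phi(\zeta)}-\Phi(\zeta)$ and $c^*\Phi(\zeta)-(-1)^p\Phi(\zeta)$ lie in $C^{q+1}\subset W_{2p-2}$.

The image of $\Phi(\zeta)$ in $\operatorname{Gr}^W_{2p}$ is thus real and in $F^p$, hence of type $(p,p)$, and $c^*$ multiplies it by $(-1)^p$. We define $\varphi$ on each basis element as this image for its chosen cocycle, and extend linearly. This proves (a).

### Step 6. Proof of (b)

By (H1), the pairing $W_{2p}H^{p+q}\times W_{2d-2p}H^{2d-p-q}\to\mathbb Q$ factors through the graded pieces. By Step 2 and the multiplicativity of $\Phi$, it therefore suffices to prove
$$\int\Phi(\Theta_\tau)=\pm\deg\Theta_\tau,\tag{7}$$
with a sign depending only on $d$.

By (5) and (M2), choose neighbourhoods $\widetilde O_\lambda$ with $\operatorname{Log}(\widetilde O_\lambda\smallsetminus Z)\subset A^\tau_{\iota_\tau(U_\lambda)}$. They cover $\mathbb CX_t$ for small $t$. In particular $\operatorname{Log}(\mathbb CX_t)\subset\mathcal N$.

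On this cover, $d\log\Theta_\tau$ is a cocycle of closed sections of $\Omega^d_{\mathcal X}(\log Z)$, already before restriction to $Z$. This is because it is pulled back from the cover $(A_i^\tau)$, whose total intersection is empty. By (H2), $\Phi(\Theta_\tau)$ is $(2\pi i)^{-d}$ times the class of the restriction of this cocycle to $\mathbb CX_t$.

Using a partition of unity pulled back from $\mathbb R^d$, we see that $\Phi(\Theta_\tau)$ is represented, up to a universal sign, by
$$(2\pi i)^{-d}\,(\pi\circ\operatorname{Log})^*\rho\wedge d\log x_1\wedge\dots\wedge d\log x_d$$
on $\mathbb CX_t\cap\operatorname{Log}^{-1}(B)$, extended by zero. Here $\rho$ is a $d$-form of integral $1$ with compact support in $B'$. Up to a universal sign, the integral of this form is the degree of
$$(x_1,\dots,x_d):\ \mathbb CX_t\cap\operatorname{Log}^{-1}(B)\longrightarrow\operatorname{Log}^{-1}(B')\subset(\mathbb C^*)^d.$$
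This holomorphic map is proper because $\operatorname{Log}(\mathbb CX_t)\subset\mathcal N$. Its fibres are compact analytic subsets of a torus, so they are finite.

For small $t$, the fibre over $(t^{w_1},\dots,t^{w_d})$ consists of the values at $t$ of those $\overline K$-points of $X\cap\{x_i=t^{w_i},\ i\le d\}$ whose tropicalization is $w$. The tropical varieties $V^\circ$ and $\pi^{-1}(\pi(w))$ meet transversally at $w$. So the number of these points, with multiplicity, equals the tropical intersection multiplicity $\operatorname{wt}(\tau)[\mathbb Z^d:\pi(\Lambda_\tau)]$ [OP, §5.1]. With (4), this proves (7) and Proposition 1. ∎

## 4. Proof of Theorem A

Write $\chi=\chi(\mathbb RX_t)$ and $\sigma=\sigma(\mathbb CX_t)$. On $G^{a,a}_k$ put $\tilde c=(-1)^ac^*$. This involution commutes with $L$ and $N$. Superscripts $\pm$ denote its eigenspaces.

By Proposition 1(b), $\varphi$ has rank at least $r^{p,q}$ on $H^{p,q}(V)$. By Proposition 1(a), it follows that
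$$\dim\,(G^{p,p}_k)^+\ge r^{p,k-p}.$$
Together with (2), this proves **part 1**. It also gives
$$\dim R_k^p\le\delta^{p,k-p},\qquad\text{where } R^p_k=(G^{p,p}_k)^-\oplus\bigoplus_{b\ne p}G_k^{p,b}.\tag{8}$$

**Parts 2 and 3.** For a subspace $Q\subset G_k^{a,b}$ with $a\ne b$, put $\kappa(Q)=\dim Q$. For a $\tilde c$-stable subspace $Q\subset G_k^{a,a}$, put $\kappa(Q)=2\dim Q^-$.

The Hodge index theorem gives $\sigma=\sum(-1)^qh^{p,q}$. The Lefschetz formula gives $\chi=\sum(-1)^k\operatorname{tr}(c^*|H^k)$, and by (3) only the spaces $G_k^{a,a}$ contribute to these traces. Using (2), we obtain
$$\sigma-\chi=\sum_{k,a,b}(-1)^{k+a}\kappa(G_k^{a,b}).\tag{9}$$

For $k\le d$ and $a+b\le k$, let
$$Q_k^{a,b}=\{x\in G_k^{a,b}:\ Nx=0,\ L^{d-k+1}x=0\}.$$
Apply the Lefschetz decomposition first for $L$ and then for $N$. This writes $\bigoplus G_k^{a,b}$ as a direct sum of copies of the $Q_k^{a,b}$. There is one copy in $G_{k+2i}^{a+i+j,\,b+i+j}$ for each pair $(i,j)$ with
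$$0\le i\le d-k,\qquad0\le j\le k-a-b.$$
The copies are identified by powers of $L$ and $N$, so they have the same $\kappa$. Their total contribution to (9) is
$$(-1)^{k+a}\kappa(Q_k^{a,b})\sum_{i=0}^{d-k}(-1)^i\sum_{j=0}^{k-a-b}(-1)^j.$$
Since $d$ is even, this equals $(-1)^a\kappa(Q^{a,b}_k)$ if $k$ and $a+b$ are both even, and $0$ otherwise. Now $\dim Q_k^{a,b}=\dim Q_k^{b,a}$, so we get the exact formula
$$\sigma-\chi=2\sum_{\substack{k\le d\\k\text{ even}}}\ \sum_{a\le k/2}(-1)^a\dim J_k^a,\qquad
J_k^a=(Q_k^{a,a})^-\oplus\bigoplus_{\substack{a<b\le k-a\\ b\equiv a\ (2)}}Q_k^{a,b}.\tag{10}$$

We have $J_k^a\subset R_k^a$, so $\dim J^a_k\le\delta^{a,k-a}$ by (8). Discarding the terms of either sign in (10) proves part 3.

For $i=(d-k)/2$, the map $L^i$ embeds $J_k^a$ in $R_d^{a+i}$, and $a+i\le m$. By the Lefschetz decomposition, the images for different $(k,a)$ are independent. Hence
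$$\sum_{k,a}\dim J_k^a\le\sum_{p\le m}\dim R_d^p\le\delta,$$
which proves part 2.

**Part 4.** The non-degenerate symmetric form $\langle x,y\rangle=(-1)^m\int x\cdot c^*y$ on $H^d\otimes\mathbb R$ has signature $\chi$. This is the Atiyah–Singer–Hirzebruch formula for the involution $c$; see [DK]. The subspace $W_{d-1}$ is isotropic, with orthogonal $W_d$. So the induced form on $\operatorname{Gr}^W_dH^d\otimes\mathbb R$ also has signature $\chi$.

By (3), this form pairs each $G_d^{a,d-a}$ only with itself. For $a<m$, consider the automorphism that multiplies $G_d^{a,d-a}$ by $\sqrt{-1}$ and $G_d^{d-a,a}$ by $-\sqrt{-1}$. It is real and changes the sign of the form. So the real part of the sum of these two spaces has signature $0$. Thus $\chi$ is the signature on the real part of $G_d^{m,m}$, which has dimension at most $h^{m,m}$.

By Proposition 1, $\varphi$ pulls $\langle\,,\rangle$ back to $\pm\deg(\alpha\beta)$ on $H^{m,m}(V)$, with a sign depending only on $d$. The case $X=\mathbb P^d$ shows that this is the sign used to define $\sigma(V)$. So the real part of $G_d^{m,m}$ contains a non-degenerate subspace of dimension $r^{m,m}$ and signature $\sigma(V)$. Its orthogonal complement has dimension at most $\delta^{m,m}$. This proves part 4. ∎

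## 5. Proofs of the corollaries

**Corollary B.** Part 1 follows from Theorem A(2) and, for $M$-varieties, Rokhlin's congruence $\chi\equiv\sigma\pmod{16}$ [DK].

If all $\delta^{p,q}$ vanish, the two lower bounds in Theorem A(1) add up to $\dim H^k$. Both are then equalities, which gives the trace formula.

A non-singular $V$ satisfies Poincaré duality [JSS], so $r^{p,q}=\dim H^{p,q}(V)$. It also satisfies $\dim H^{p,q}(V)=h^{p,q}(\mathbb CX_t)$, by [IKMZ] for $Y=\mathbb P^n$ and by [Mi2, Theorem 2.13] in general. So all $\delta^{p,q}$ vanish. In [AAPS, Theorem 7.1], Poincaré duality is part of the hypothesis and the equality of Hodge numbers is part of the conclusion. This proves part 2.

The indicator function of a union of orbits is an integer combination of indicator functions of orbit closures. So the identity in part 3 follows from part 1 and the additivity of $\chi^c$ and $\sigma$.

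Finally, the families in [Br] extend over $t=0$ after a base change ([IKMZ, §4], [Br, §2.2]), so they are defined over $K$. Their intersections with orbit closures are again smooth families with non-singular tropical limit. They therefore satisfy the hypothesis of part 3. ∎

**Corollary C.** Dentan [Den] proved that the tropical hypersurface dual to any lattice triangulation of a simple polytope satisfies Poincaré duality over $\mathbb Q$. So $r^{p,q}=\dim H^{p,q}(V)$.

The open cells of $V$ correspond to pairs consisting of a face $\Delta'$ of dimension $l$ and a simplex of $\Gamma$ in $\Delta'$ of dimension $j\ge1$. Such a cell has dimension $l-j$. On it, $\mathcal F^\bullet$ is constant with stalk $\bigwedge^\bullet\mathbb R^{l-j}\otimes\bigwedge^{<j}\mathbb R^j$. The Poincaré polynomial of this stalk is
$$(1+y)^{l-j}\big((1+y)^j-y^j\big).$$
At $y=-1$ it vanishes unless $j=l$, and then it equals $(-1)^{l-1}$. Therefore
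$$\sum(-1)^{p+q}r^{p,q}=\sum_{\Delta'}(-1)^{\dim\Delta'-1}n(\Delta').$$

All smooth members of the linear system are diffeomorphic over $\mathbb C$. Their Euler characteristic is $\sum_{\Delta'}(-1)^{\dim\Delta'-1}\operatorname{Vol}(\Delta')$ [DaKh]. Subtracting, we get $\sum(-1)^{p+q}\delta^{p,q}=\operatorname{exc}(\Gamma)$.

Since $d$ is even, $\mathbb CX_t$ has no odd cohomology, by the Lefschetz hyperplane theorem. As $0\le\delta^{p,q}\le h^{p,q}$, we conclude that $\delta\le\sum\delta^{p,q}=\operatorname{exc}(\Gamma)$. Now apply Theorem A(2). ∎

**Corollary D.** Since $\deg\neq0$, we have $r^{0,0}\geq1$ and so $\delta^{0,0}=0$. Theorem A(3) becomes
$$-2\delta^{1,1}\le\sigma-\chi\le2\delta^{0,2}.\tag{11}$$
We have $\chi=2b_0-b_1$ and $\sigma=2+2h^{2,0}-h^{1,1}$. The Smith–Thom inequality gives $2b_0+b_1\le2+2h^{2,0}+h^{1,1}$. Hence
$$b_0\le1+h^{2,0}+\tfrac14(\chi-\sigma),\qquad b_1\le h^{1,1}+\tfrac12(\sigma-\chi).\tag{12}$$
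Combining (11) and (12) gives the result. ∎

## 6. Proof of Theorem E

Let $Y$ be the toric variety of $\Delta$, and $\mu:\mathbb CY\to\Delta\subset\mathbb R^3$ its moment map. It is smooth, and $\mu\circ c=\mu$. Let $\mathcal A$ be the set of dominant interior lattice points. The number of interior lattice points is $h^{2,0}(\mathbb CS)$ [DaKh], so $|\mathcal A|=h^{2,0}-\nu$.

For $a\in\mathcal A$, let $T_a=\mu^{-1}(y_a)$ be the compact torus through a point at which $a$ dominates. It is disjoint from $\mathbb CS$. Let $\beta_a$ be a closed $2$-form on $\mathbb R^3\smallsetminus\{y_a\}$ with integral $1$ on spheres around $y_a$. Put
$$\xi_a=[\mu^*\beta_a]\in H^2(\mathbb CS,\mathbb R).$$
Then $c^*\xi_a=\xi_a$. Also $\xi_a\xi_b=0$ for all $a,b$, because $4$-forms on $\mathbb R^3$ vanish.

*The $\xi_a$ are linearly independent.* For $b\in\mathcal A$, the form
$$\omega_b=\frac{f_bx^b}{f}\,d\log x_1\wedge d\log x_2\wedge d\log x_3$$
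is holomorphic on $\mathbb CY\smallsetminus\mathbb CS$, because $b$ is interior. It has a simple pole along $\mathbb CS$. Apply Stokes' theorem to the closed form $\mu^*\beta_a\wedge\omega_b$ on the complement of tubular neighbourhoods of $\mathbb CS$ and $T_a$. This gives, with a fixed sign,
$$2\pi i\int_{\mathbb CS}\xi_a\wedge\operatorname{Res}\omega_b=\pm\int_{T_a}\omega_b .$$
It remains to show that the matrix $(\int_{T_a}\omega_b)_{a,b\in\mathcal A}$ is invertible.

Suppose that $\sum_b\lambda_b\int_{T_a}\omega_b=0$ for all $a$, with $\lambda\ne0$. Rescale $\lambda$ and choose $a$ so that $\lambda_a=1=\max_b|\lambda_b|$. On $T_a$, dominance gives
$$\frac{\sum_b\lambda_bf_bx^b}{f}=\frac{1+v'}{1+v}\qquad\text{with }|v|,|v'|<1/\sqrt2 .$$
Both $1+v$ and $1+v'$ have argument in $(-\pi/4,\pi/4)$. So the quotient has positive real part, and its mean over $T_a$ is not zero. This contradiction proves the independence.

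Let $H^+\subset H^2(\mathbb CS,\mathbb R)$ be the $c^*$-invariant subspace. Its intersection with $H^{2,0}\oplus H^{0,2}$ is positive definite of dimension $h^{2,0}$. This intersection meets the isotropic span of the $\xi_a$ only in $0$. Hence
$$\dim H^+\ge h^{2,0}+|\mathcal A|=2h^{2,0}-\nu .$$
The surface $\mathbb CS$ is simply connected, so the Lefschetz formula gives
$$\chi(\mathbb RS)=2+2\dim H^+-(2h^{2,0}+h^{1,1})\ \ge\ \sigma(\mathbb CS)-2\nu .$$
The bound on $b_1$ follows from (12). ∎

## 7. Examples and sharpness

**Every even dimension.** Let $d=2m\geq 2$, and take a constant family $\sum\pm z_i^2=0$ in $\mathbb P^{d+1}$. Then $V$ is the standard tropical hyperplane with weight $2$. So $\sigma(V)=1$, $\delta=\delta^{m,m}=1$, and all other $\delta^{p,q}$ vanish. The signature of the quadric is $1+(-1)^m$.

Choose the signs so that the real locus is a sphere for odd $m$ and empty for even $m$. Then $\sigma-\chi=2(-1)^m$ and $|\chi-1|=1$. Equality holds in Theorem A(2) and A(4). It holds in the lower bound of A(3) for odd $m$, and in the upper bound for even $m$.

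**Arbitrarily large defect.** Let $\Delta=[0,k]\times[0,1]^2$. Cut each unit cube into four unimodular corners and the central tetrahedron of volume $2$ spanned by its vertices of even coordinate sum. This triangulation $\Gamma$ is regular: start from the heights $|a|^2$ and raise the odd points slightly. It is unimodular on the boundary, so $\operatorname{exc}(\Gamma)=k$. Take the Viro polynomial with sign $-$ on $2\mathbb Z^3$ and sign $+$ elsewhere.

By Viro's patchworking theorem, an interior $j$-simplex contributes to $\chi$ the number of its eight reflected copies with non-constant signs, multiplied by $(-1)^{j-1}$. For a unimodular simplex of dimension $1,2,3$, this number is $4,6,7$ respectively. For a central tetrahedron it is $8$, since the product of the four signs is negative in every copy.

In each cube, replace the central tetrahedron and one corner by three unimodular tetrahedra around a long diagonal. The contribution of this bipyramid changes from $8+7-6=9$ to $21-18+4=7$. The new triangulation is unimodular, so its patchwork has Euler characteristic $\sigma$ [Be; BLR, Theorem 1.3]. The original surface therefore has $\chi-\sigma=2k$. By (11) and Corollary C,
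$$2k\le2\delta^{1,1}\le2\delta\le2\operatorname{exc}(\Gamma)=2k .$$
So Theorem A(2), the lower bound in (11), and Corollary C are attained for every positive value of the defect.

**A singular limit with no defect.** Let $\Delta=\{x,y,z\geq0,\ x+y+z\le3\}$. Triangulate the facet $z=0$ using all its boundary lattice points and the central triangle with vertices $(1,0),(2,1),(0,2)$. Extend this regular triangulation by placing the lattice points with $z>0$ in lexicographic order of $(z,y,x)$.

The only non-unimodular simplices are the central triangle and the tetrahedron above it, both of volume $3$. So $\operatorname{exc}(\Gamma)=2-2=0$. The dual tropical surface is singular, yet every smooth real family with this tropical limit satisfies $\chi=\sigma$.
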